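# Sampling Gaussian random fields on manifolds at the optimal rate in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z=\gamma(-\Delta)W$, where $W$ is white noise on a compact Riemannian manifold. We strengthen the Galerkin–Chebyshev theorem of Lang and Pereira in two steps. First, we prove the sharp strong convergence rate without their hypothesis on individual eigenfunctions and without analyticity of $\gamma$. The proof covers polyhedral surfaces and lumped masses. Second, we construct a multilevel sampler that attains the optimal error order for $n$ degrees of freedom in $O(n)$ operations, set-up included. There is no logarithmic factor in its cost or its error. Lower bounds show that the rates, and the smoothness threshold required of $\gamma$, are sharp.

## 1. Introduction

### 1.1 Setting

Let $\mathcal M$ be a smooth compact connected Riemannian manifold of dimension $d\ge1$. It may have a smooth boundary, with Dirichlet or Neumann conditions. Let $H=L^2(\mathcal M)$, and let $A=-\Delta$ have orthonormal eigenpairs $(\lambda_i,e_i)$. Put $L=I+A$ and $\langle x\rangle=1+x$. The space $\dot H^t$ has norm $\|u\|_t=\|L^{t/2}u\|$. Weyl's law gives
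$$\langle\lambda_i\rangle\simeq i^{2/d}.\tag{1}$$

Let $W$ be white noise on $H$, and write $\|Y\|_\Omega^2=\mathbb E\|Y\|^2$. Then $\|BW\|_\Omega=\|B\|_{\rm HS}$ for Hilbert–Schmidt operators $B$. Fix $\beta>d/4$ and $\nu>0$, and put
$$s=2\beta-d/2,\qquad \vartheta=\min(\nu,1).$$
We write $C^\nu=C^{k,\nu-k}$ with $k=\lceil\nu\rceil-1$, so that $C^1$ means Lipschitz. We say that $\gamma:[0,\infty)\to\mathbb R$ belongs to $S^\beta_\nu$ if
$$\|\gamma\|_{\beta,\nu}:=\|\gamma\|_{C^\nu[0,2]}+\sup_{t\ge1}t^\beta\|\gamma(t\,\cdot)\|_{C^\nu[1,2]}<\infty .$$
The field to be sampled is $Z=\gamma(A)W$. Every density admitted by Lang and Pereira [1] lies in $S^\beta_1$. The Whittle–Matérn density $(\kappa^2+\lambda)^{-\beta}$ lies in $S_\nu^\beta$ for all $\nu$. Implicit constants never depend on discretisation parameters.

### 1.2 Previous results

**Error bounds.** For an $n$-dimensional Galerkin space and a Chebyshev polynomial of degree $K$, Lang and Pereira [1, Theorem 5.4] bound the strong error by
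$$C n^{-\rho}+C n^{2\nu/d+1/2}(K-\nu)^{-\nu},\qquad \rho\le s/d.\tag{2}$$
Here $\nu$ is an integer and $\gamma^{(\nu)}$ has bounded variation. Following Bolin, Kirchner and Kovács [2], they assume a uniform error bound for every individual eigenfunction. They note that this bound is open for surface finite elements.

For Whittle–Matérn fields that assumption is avoided in [3, 4, 5], at the price of logarithmic or $h^{-\delta}$ losses in the mesh size $h$. Jansson, Lang and Pereira [6] treat $\gamma$ holomorphic in a half-plane. For linear surface elements and $d\le2$ they obtain $h^{\min(s,2)}$ up to a logarithmic factor.

With lumped masses, Almeida-Sousa, Bolin and Simas [7] prove convergence of the Whittle–Matérn covariance kernel at every order below $\min(4\beta-d/2,2)$. Kovács, Molnár and Száraz [8] observe numerically, on metric graphs, that lumping also preserves the strong rate.

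**Cost.** For Whittle–Matérn fields the method of [1] costs $O(n^{1+1/d}\log n)$. The best general bounds I know are linear up to powers of $\log n$. They are due to Herrmann, Kirchner and Schwab [3] for fractional powers (see also [9]), and to Harbrecht, Herrmann, Kirchner and Schwab [10] for elliptic pseudodifferential colouring operators in wavelet coordinates. For integer $\beta$, multigrid applies directly to the Whittle–Matérn equation.

### 1.3 New results

Let $V\subset\dot H^1$ have dimension $n$. Assume that for some $r\ge2$ and $0<h\le1$,
$$\inf_{v\in V}\|u-v\|_1\lesssim h^{r-1}\|u\|_r\qquad(u\in\dot H^r).\tag{A}$$
Finite elements of degree $p$ satisfy this with $r=p+1$. We equip $V$ with an inner product $(\cdot,\cdot)_h$ and a symmetric form $\mathfrak a_h\ge0$, in one of two ways.

* **(G) Galerkin.** $(u,v)_h=(u,v)$ and $\mathfrak a_h(u,v)=(\nabla u,\nabla v)$.
* **(P) Perturbed forms.** Here $r=2$, $h$ is sufficiently small, $(v,v)_h\simeq\|v\|^2$, and
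$$|(u,v)_h-(u,v)|+|\mathfrak a_h(u,v)-(\nabla u,\nabla v)|\lesssim h^2\|u\|_1\|v\|_1\qquad(u,v\in V).\tag{3}$$

Case (P) is essentially the admissibility condition of [7]. It includes lifted linear elements on polyhedral surfaces, by the geometric error estimates in [11, §4]. It also includes mass lumping, since the vertex rule integrates $uv$ on a flat element with error $O(h^2\|\nabla u\|\|\nabla v\|)$.

Let $u_1,\dots,u_n$ be $(\cdot,\cdot)_h$-orthonormal eigenvectors of $\mathfrak a_h$, with eigenvalues $\mu_1\le\dots\le\mu_n$. Let $v_1,\dots,v_n$ be their Gram–Schmidt orthonormalisation in $H$. Define
$$Z_V[f]=\sum_{k\le n}f(\mu_k)\,W(v_k)\,u_k .$$
If $\mathbf M$ and $\mathbf A$ are the matrices of the two forms, the coefficient vector of $Z_V[f]$ has the law of $\mathbf M^{-1/2}f(\mathbf M^{-1/2}\mathbf A\mathbf M^{-1/2})\boldsymbol\xi$ with $\boldsymbol\xi$ standard normal. This is the sampler of [1]. In case (G), $Z_V[f]=f(A_V)PW$, where $A_V$ is the Galerkin operator and $P$ is the orthogonal projection onto $V$.

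For $\tau>0$ put
$$E_\tau(h)=\begin{cases}h^{\min(s,\tau)},&s\ne\tau,\\ h^s(1+|\log h|)^{1/2},&s=\tau.\end{cases}$$
Section 3 defines a filtered Chebyshev polynomial $Q_{K,\Lambda}\gamma$ of degree less than $K$ on $[0,\Lambda]$. It is computed by one FFT from $K+1$ values of $\gamma$.

**Theorem 1 (single level).** *Let $\gamma\in S^\beta_\nu$ and $\tau=\vartheta r$. In both cases (G) and (P),*
$$\|Z-Z_V[\gamma]\|_\Omega\lesssim E_\tau(h).\tag{4}$$
*The covariance kernels of $Z$ and $Z_V[\gamma]$ satisfy the same bound in $L^2(\mathcal M\times\mathcal M)$, with $s$ replaced by $4\beta-d/2$. If $\Lambda\ge\max(1,\mu_n)$ and $K\ge\sqrt\Lambda$, then*
$$\|Z-Z_V[Q_{K,\Lambda}\gamma]\|_\Omega\lesssim E_\tau(h)+(\sqrt\Lambda/K)^\nu.\tag{5}$$

For quasi-uniform finite elements with $\nu\ge1$ and $s\ne r$, the bound (5) reads
$$n^{-\min(s,r)/d}+n^{\nu/d}K^{-\nu}.$$
Compared with (2), the eigenfunction hypothesis is gone, and the second term is smaller by a factor $n^{\nu/d+1/2}$. The case $\nu=1$ covers all densities of [1]. For $\nu>1$ our class requires decay of the higher derivatives, whereas [1] requires bounded variation.

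For the main result, let $V_0\subset V_1\subset\cdots$ be the Lagrange spaces of degree $p$ on uniform refinements of a smooth triangulation of $\mathcal M$ (Section 4.1). Let $P_J$ be the orthogonal projection onto $V_J$. We work in exact real arithmetic. Arithmetic operations, elementary functions, point values of $\gamma$ and of the metric, and standard normal draws have unit cost.

**Theorem 2 (linear time).** *Let $\gamma\in S^\beta_\nu$ and $n=\dim V_J$.*

1. *Suppose that*
$$\frac{(d+1)s}{\vartheta(p+1)}+\frac s\nu<d.\tag{6}$$
*Then the algorithm of Section 4 produces a Gaussian field $\widetilde Z_J\in V_J$ with*
$$\|Z-\widetilde Z_J\|_\Omega\lesssim n^{-s/d}.$$
*It uses $O(n)$ operations and memory, including assembly and noise generation.*
2. *If $\nu>s/d$, then for every $p\ge1$ a field in $V_J$ with error $\lesssim\|Z-P_JZ\|_\Omega+n^{-s/d}$ can be sampled in $O(n)$ operations.*
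3. *With a suitable $p$, error $\varepsilon$ costs $O(\varepsilon^{-d/s})$ if $\nu>s/d$. Otherwise it costs $O(\varepsilon^{-1/\nu-\delta})$, for any prescribed $\delta>0$.*

In particular, every Whittle–Matérn field, in every dimension, can be sampled at cost $O(\varepsilon^{-d/s})$. For $d=2$ and $\beta=1$, linear elements satisfy (6), and the cost $\varepsilon^{-3}|\log\varepsilon|$ of [1] becomes $\varepsilon^{-2}$.

**Theorem 3 (lower bounds).**

1. *Suppose $|\gamma(\lambda)|\gtrsim\langle\lambda\rangle^{-\beta}$. Every random element $Y$ of a fixed $n$-dimensional subspace of $H$ satisfies $\|Z-Y\|_\Omega\gtrsim n^{-s/d}$. For degree-$p$ elements on a uniform mesh of the circle, $\|Z-Y\|_\Omega\gtrsim E_{p+1}(h)$.*
2. *In case (G), let $q_h$ be polynomials of degree $K_h$ that are uniformly bounded on $[0,\Lambda_h]$, where $\Lambda_h\ge\max(1,\mu_n)$. If $Z\ne0$ and $\|Z-Z_V[q_h]\|_\Omega\to0$ as $h\to0$, then $K_h\gtrsim\sqrt{\Lambda_h}\gtrsim n^{1/d}$ for small $h$.*
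3. *Rescale the metric so that $A$ becomes $tA$, with $1\le t\le2$. Suppose a sampler uses $\gamma$ only through its values at $N$ points that do not depend on $t$ or $\gamma$. Then for some $t$ and some $\gamma$ with $\|\gamma\|_{\beta,\nu}\le1$, its error is $\gtrsim(N+1)^{-\nu}$.*

Part 1 shows that (4) is sharp for $\nu\ge1$, including the logarithm. Part 2 shows that the single-level Chebyshev recurrence needs $\gtrsim n^{1+1/d}$ operations. Parts 1 and 3 show that the cost exponent $\max(d/s,1/\nu)$ in Theorem 2 is optimal among samplers that use fixed evaluation points and return coefficients in a fixed basis. Our sampler is of this kind.

**Sources of the methods.** The overlap identity in Section 2 is the discrete form of the Birman–Solomyak double operator integral [12]. Localisation by smooth filters is classical; see [13]. Chebyshev evaluation of spectral bands appears in [14]. Taking more steps on coarser meshes is the idea of cascadic multigrid [15]. Elementwise noise generation is from [16]. The stability argument for the Chebyshev recurrence is standard; see [17].

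## 2. The Galerkin error

Put $(\cdot,\cdot)_{1,h}=(\cdot,\cdot)_h+\mathfrak a_h$. In both cases $(v,v)_{1,h}\simeq\|v\|_1^2$ on $V$. The min–max principle and (1) give
$$\langle\mu_k\rangle\gtrsim k^{2/d}.\tag{7}$$
Complete $v_1,\dots,v_n$ to an orthonormal basis of $H$, and set $\mu_k=\infty$ for $k>n$. Define
$$\rho(x,y)=\bigl(1-\langle x\rangle/\langle y\rangle\bigr)_+,\qquad \rho(x,\infty)=1.$$

The next lemma replaces the eigenfunction hypothesis of [1]. It allows eigenfunctions with nearby eigenvalues to mix freely.

**Lemma 4.** *For all $i$ in (8), and all $k\le n$ in (9) and (10),*
$$\sum_{k\ge1}\rho(\lambda_i,\mu_k)^2(e_i,v_k)^2\lesssim(h^2\langle\lambda_i\rangle)^r,\tag{8}$$
$$\sum_{i\ge1}\rho(\mu_k,\lambda_i)^2(e_i,v_k)^2\lesssim(h^2\langle\mu_k\rangle)^r,\tag{9}$$
$$\|u_k-v_k\|^2\lesssim\min(1,h^2\langle\mu_k\rangle)^r.\tag{10}$$

*Proof in case (G).* Here $u_k=v_k$, so (10) is trivial. Let $\mathcal R$ be the $\dot H^1$-orthogonal projection onto $V$. Interpolating (A) with $\|(I-\mathcal R)u\|_1\le\|u\|_1$ gives $\|(I-\mathcal R)u\|_1\lesssim h\|u\|_2$. The self-adjoint operator
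$$D=L^{-1}-(I+A_V)^{-1}P=(I-\mathcal R)L^{-1}$$
satisfies $(Du,w)=((I-\mathcal R)L^{-1}u,(I-\mathcal R)L^{-1}w)_1$. Hence
$$\|Du\|\le Ch^2\|u\|,\qquad \|Du\|\le Ch^r\|u\|_{r-2}.\tag{11}$$
Moreover,
$$(De_i,v_k)=(\langle\lambda_i\rangle^{-1}-\langle\mu_k\rangle^{-1})(e_i,v_k).$$
So the left sides of (8) and (9) are at most $\langle\lambda_i\rangle^2\|De_i\|^2$ and $\langle\mu_k\rangle^2\|Dv_k\|^2$, respectively. Thus (8) follows from (11).

For (9), write $v=v_k$, $\mu=\langle\mu_k\rangle$ and $v^+=\mathbf 1_{(2\mu,\infty)}(L)v$. Since $Dv=(L^{-1}-\mu^{-1})v$, we have $\|v^+\|\le2\mu\|Dv\|$. Applying (11) to $v-v^+$ and to $v^+$ gives
$$\|Dv\|\le Ch^r(2\mu)^{r/2-1}+2Ch^2\mu\|Dv\|.$$
If $2Ch^2\mu\le1/2$, absorb the last term. Otherwise use $\|Dv\|\le Ch^2\lesssim h^r\mu^{r/2-1}$. In both cases $\mu\|Dv\|\lesssim(h^2\mu)^{r/2}$, which proves (9).

*Proof in case (P).* Define $G:H\to V$ by $(Gw,z)_{1,h}=(w,z)$ for all $z\in V$. By (3), $Gw$ differs from the exact Galerkin solution by $O(h^2\|Gw\|_1)$ in $\dot H^1$. Coercivity and (11) therefore give
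$$\|Gw\|_1\lesssim\|w\|_{-1},\qquad\|(G-L^{-1})w\|\lesssim h^2\|w\|.\tag{12}$$

Fix $k\le n$, and write $u=u_k$ and $\mu=\langle\mu_k\rangle$. For $z\in\operatorname{span}(u_1,\dots,u_{k-1})$ we have $(u,z)_h=0$ and $\|z\|_1\lesssim\mu^{1/2}\|z\|$. Also $\|u\|\lesssim1$ and $\|u\|_1\lesssim\mu^{1/2}$. By (3), the $H$-projection $u'$ of $u$ onto this span has norm $\lesssim\min(1,h^2\mu)$, and $|\|u\|^2-1|$ obeys the same bound. Now $u=u'+cv_k$ with $c>0$ and $c^2=\|u\|^2-\|u'\|^2$. Since $|c-1|\le|c^2-1|$, (10) follows.

By (10), it suffices to prove (9) with $u$ in place of $v_k$. The left side is then $\|\Pi(u-\mu L^{-1}u)\|^2$, where $\Pi=\mathbf 1_{(\mu,\infty)}(L)$. Let $w=\Pi w$ have norm one. Then $\|Gw\|_1\lesssim\mu^{-1/2}$ and $(u,w)=\mu(u,Gw)_h$. By (3) and (12),
$$(u-\mu L^{-1}u,w)=\mu\bigl[(u,Gw)_h-(u,Gw)\bigr]+\mu\bigl(u,(G-L^{-1})w\bigr)=O(h^2\mu).$$
This proves (9).

For (8), write $e=e_i$, $\lambda=\langle\lambda_i\rangle$ and $\rho_k=\rho(\lambda_i,\mu_k)$. Let $y=\lambda Ge=\sum_{k\le n}x_ku_k$. By (12), $\|y-e\|\lesssim h^2\lambda$ and $\|y\|_1\lesssim\lambda^{1/2}$. Put
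$$X^2=\sum_{k\le n}\rho_k^2x_k^2,\qquad z=\sum_{k\le n}\frac{\rho_kx_k}{\langle\mu_k\rangle}u_k .$$
Since $\rho_k=0$ unless $\langle\mu_k\rangle>\lambda$, we have $\|z\|\lesssim X/\lambda$ and $\|z\|_1\lesssim X/\lambda^{1/2}$. Therefore
$$X^2=(y,z)_{1,h}-\lambda(y,z)_h=\lambda\bigl[(e-y,z)+(y,z)-(y,z)_h\bigr]\lesssim h^2\lambda X,$$
so $X\lesssim h^2\lambda$. For $1\le j\le n+1$, the Gram–Schmidt construction gives
$$\sum_{k\ge j}(e,v_k)^2=\operatorname{dist}\bigl(e,\operatorname{span}(u_1,\dots,u_{j-1})\bigr)^2\lesssim\|e-y\|^2+\sum_{k=j}^nx_k^2 .$$
Multiply by $\rho_j^2-\rho_{j-1}^2\ge0$, with $\rho_0=0$, and sum over $j$. This yields $\sum_k\rho_k^2(e,v_k)^2\lesssim\|e-y\|^2+X^2\lesssim(h^2\lambda)^2$. ∎

Let $\Sigma$ list all the $\lambda_i$ and $\mu_1,\dots,\mu_n$, with multiplicity. By (1) and (7), it has $O(t^{d/2})$ entries with $\langle x\rangle\le t$.

**Lemma 5.** *Let $f(\infty)=0$, and suppose $|f(x)-f(y)|\le w(x)\rho(x,y)^\vartheta$ for $0\le x<y\le\infty$. Then, with $\tau=\vartheta r$,*
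$$\Bigl\|f(A)-\sum_{k\le n}f(\mu_k)\,v_k\otimes v_k\Bigr\|_{\rm HS}^2+\sum_{k\le n}f(\mu_k)^2\|u_k-v_k\|^2\lesssim\sum_{x\in\Sigma}w(x)^2\min(1,h^2\langle x\rangle)^{\tau}.\tag{13}$$
*In particular, the right side bounds $\|f(A)W-Z_V[f]\|_\Omega^2$ up to a constant.*

*Proof.* The first term equals $\sum_{i,k}|f(\lambda_i)-f(\mu_k)|^2(e_i,v_k)^2$. The hypothesis gives
$$|f(\lambda_i)-f(\mu_k)|^2\le w(\lambda_i)^2\rho(\lambda_i,\mu_k)^{2\vartheta}+\mathbf 1_{k\le n}\,w(\mu_k)^2\rho(\mu_k,\lambda_i)^{2\vartheta}.$$
Every row and column of $[(e_i,v_k)^2]$ sums to one. Sum the first summand over $k$ and the second over $i$. Then apply Jensen's inequality for $t\mapsto t^\vartheta$, together with (8), (9) and $\rho\le1$.

For the second term of (13), use $|f|\le w$ and (10). That term equals $\|\sum_k f(\mu_k)W(v_k)(u_k-v_k)\|_\Omega^2$, which gives the last assertion. ∎

*Proof of (4) and of the covariance bound.* Lemma 5 applies to $\gamma$ with $w(x)=C\langle x\rangle^{-\beta}$. Indeed, when $\langle y\rangle\le2\langle x\rangle$ we use the rescaled Hölder bound. Otherwise $\rho(x,y)\ge1/2$ and we use the decay of $\gamma$. Grouping $\Sigma$ according to $4^j\le\langle x\rangle<4^{j+1}$ bounds the right side of (13) by
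$$C\sum_{j\ge0}2^{-2js}\min(1,2^jh)^{2\tau}\lesssim E_\tau(h)^2 .$$
This proves (4).

The covariance operator of $Z_V[\gamma]$ is $\sum_k\gamma(\mu_k)^2u_k\otimes u_k$. Write
$$u_k\otimes u_k-v_k\otimes v_k=(u_k-v_k)\otimes v_k+u_k\otimes(u_k-v_k).$$
The $v_k$ are orthonormal and $\|\sum c_ku_k\|^2\lesssim\sum c_k^2$. So both resulting sums have squared Hilbert–Schmidt norm $\lesssim\sum_k\gamma(\mu_k)^4\|u_k-v_k\|^2$. Now apply (13) to $\gamma^2\in S_\nu^{2\beta}$. ∎

For $R\ge1$, call $f$ an **$R$-bump** if $f(\lambda)=g(\lambda/R^2)$, where $\operatorname{supp}g\subset[0,1]$ and $\|g\|_{C^\nu[0,\infty)}\le1$. For $x\le R^2$ and $y>x$ we have $\min(1,(y-x)/R^2)\lesssim\rho(x,y)$. So Lemma 5 applies with $w=C\mathbf 1_{[0,R^2]}$, and every $R$-bump satisfies
$$\|f(A)W-Z_V[f]\|_\Omega\lesssim R^{d/2}(hR)^\tau.\tag{14}$$

## 3. The polynomial error

Fix an even $\phi\in C^\infty(\mathbb R)$ with $0\le\phi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. We use the usual construction from exponentials, so that evaluating $\phi$ costs $O(1)$.

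For $f$ on $[0,\Lambda]$, put $F(\theta)=f(\Lambda\sin^2(\theta/2))$ and $\theta_j=\pi j/K$. With $T_k$ the Chebyshev polynomials, define
$$Q_{K,\Lambda}f(\lambda)=\sum_{|k|<K}\phi(k/K)\,\widehat F_k\,T_{|k|}(1-2\lambda/\Lambda),\qquad \widehat F_k=\frac1{2K}\sum_{j=0}^{2K-1}F(\theta_j)\cos k\theta_j.\tag{15}$$

**Lemma 6.** *Let $f$ be an $R$-bump and let $\omega=\sqrt\Lambda/R$. If $1/4\le\omega\le K$, then*
$$|f(\lambda)-Q_{K,\Lambda}f(\lambda)|\lesssim(\omega/K)^\nu(1+\sqrt\lambda/R)^{-d}\qquad(0\le\lambda\le\Lambda).\tag{16}$$
*If also $\Lambda\ge\mu_n$, then*
$$\|Z_V[f-Q_{K,\Lambda}f]\|_\Omega\lesssim R^{d/2}(\omega/K)^\nu.\tag{17}$$

*Proof.* Let $\Psi(x)=\frac12\int\phi(\xi)e^{i\xi x}d\xi$, which is a Schwartz function. Write $\lambda=\Lambda\sin^2(\theta/2)$. Poisson summation turns (15) into
$$Q_{K,\Lambda}f(\lambda)=\sum_{j\in\mathbb Z}F(\theta_j)\,\Psi(K\theta-\pi j).\tag{18}$$
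For integers $l\ge0$, the Fourier transform of $x^l\Psi(x)$ is $\pi i^l\phi^{(l)}$. It vanishes at all nonzero even integers and equals $\pi\delta_{l0}$ at zero. A second Poisson summation gives
$$\sum_j(x-\pi j)^l\,\Psi(x-\pi j)=\delta_{l0}.$$
Thus the sum in (18) reproduces algebraic polynomials in $\theta$.

The function $t\mapsto F(t/\omega)$ is the composition of $x\mapsto g(x^2)$ with $t\mapsto\omega\sin(t/(2\omega))$. The first is bounded in $C^\nu(\mathbb R)$. Each derivative of positive order of the second is bounded uniformly for $\omega\ge1/4$. Hence the Taylor polynomial of $F$ at $\theta$, of degree $\lceil\nu\rceil-1$, has error $O(\omega^\nu|\theta-\theta_j|^\nu)$ at $\theta_j$. Inserting this in (18) gives $|f-Q_{K,\Lambda}f|\lesssim(\omega/K)^\nu$. This proves (16) for $\sqrt\lambda\le2R$.

Now let $\sqrt\lambda>2R$, so that $f(\lambda)=0$. If $F(\theta_j)\ne0$, then $|\sin(\theta_j/2)|\le R/\sqrt\Lambda$. Hence
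$$|\theta-\theta_j|\ge2(\sqrt\lambda-R)/\sqrt\Lambda\ge\sqrt{\lambda/\Lambda}.$$
By the decay of $\Psi$, the sum (18) is $O((K\sqrt{\lambda/\Lambda})^{-\nu-d})$. Since $K\sqrt{\lambda/\Lambda}=(K/\omega)(\sqrt\lambda/R)$ and $K\ge\omega$, (16) follows.

Finally, (7) gives
$$\sum_{k\le n}(1+\sqrt{\mu_k}/R)^{-2d}\lesssim\sum_{k\ge1}(1+k/R^d)^{-2}\lesssim R^d.$$
Together with $\|u_k\|\lesssim1$, this proves (17). ∎

We will use the following consequence of the definition of $S^\beta_\nu$ and the product rule. For fixed $\kappa>1$, each of the functions
$$\gamma(\lambda)\bigl[\phi(\lambda/R^2)-\phi(\kappa^2\lambda/R^2)\bigr]\quad(R\ge1),\qquad\gamma(\lambda)\phi(\lambda/R^2)\quad(1\le R\le\kappa)\tag{19}$$
equals $CR^{-2\beta}$ times an $R$-bump, with $C$ independent of $R$. For the first function, note that the bracket is supported where $1/(2\kappa^2)\le\lambda/R^2\le1$.

*Proof of (5).* Decompose $\gamma$ into the pieces (19), with $\kappa=2$ and $R=2^j$, $j\ge0$. Pieces with $2^j>4\sqrt\Lambda$ vanish on $[0,\Lambda]$. Lemma 6 applies to all the others, so
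$$\|Z_V[\gamma-Q_{K,\Lambda}\gamma]\|_\Omega\lesssim\sum_{j\ge0}2^{-js}\bigl(2^{-j}\sqrt\Lambda/K\bigr)^\nu\lesssim(\sqrt\Lambda/K)^\nu .$$
Adding (4) completes the proof of Theorem 1. ∎

## 4. The multilevel sampler

By (14), a low-frequency band can be computed on a coarser mesh. By (17), this also lowers the polynomial degree that the band needs. We balance these effects so that errors and costs both form geometric series.

### 4.1 Finite element spaces

Fix a smooth triangulation of $\mathcal M$. This is a homeomorphism from a finite simplicial complex that restricts to a smooth embedding on each closed simplex. Refine the complex repeatedly by Freudenthal's rule. The resulting meshes are nested, conforming and uniformly shape regular [18], with element sizes comparable to $h_\ell=2^{-\ell}$.

Let $V_\ell$ consist of the continuous functions whose pullbacks are piecewise polynomials of degree at most $p$, with zero boundary values in the Dirichlet case. We take the initial mesh fine enough that $V_0\ne\{0\}$. Then $n_\ell=\dim V_\ell\simeq2^{d\ell}$.

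Property (A) holds with $r=p+1$, by the following standard argument (cf. [19]). Elliptic regularity gives $\dot H^r\subset H^r(\mathcal M)$. Approximate $u$ on each element by a Bramble–Hilbert polynomial. By the scaled trace inequality, the jumps across faces and the traces on Dirichlet faces are $O(h_\ell^{r-1/2})$ in $L^2$, times local $H^r$ norms of $u$. Averaging the nodal values, and setting Dirichlet nodes to zero, removes them. This changes the broken $H^1$ error by $O(h_\ell^{r-1}\|u\|_r)$.

In the nodal basis, the mass matrix $\mathbf M_\ell$, the stiffness matrix $\mathbf A_\ell$ and the prolongation matrix $\mathbf I_\ell$ from level $\ell-1$ to level $\ell$ have $O(1)$ nonzero entries per row and column. By scaling,
$$c\,h_\ell^dI\le\mathbf M_\ell\le Ch_\ell^dI,\qquad0\le\mathbf A_\ell\le\Lambda_\ell\mathbf M_\ell,\qquad\Lambda_\ell:=c_0^24^\ell.\tag{20}$$
The constants $c$, $C$ and $c_0\ge1$ depend only on $\mathcal M$, the initial mesh and $p$. They are fixed parameters of the algorithm. We write $A_\ell$ for the Galerkin operator on $V_\ell$.

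### 4.2 The approximation and its error

Let $\tau=\vartheta(p+1)$. Choose $a,b>0$ with
$$(1+a)s<a\tau,\qquad(1+a)s<b\nu.\tag{21}$$
Under (6) we can also arrange $a+b<d$. Indeed, (6) implies $s<\tau$. The infimum of $a+b$ subject to (21) is then $(s+\tau s/\nu)/(\tau-s)$, and this is less than $d$ exactly when (6) holds.

Let $m_*=\lfloor J/(1+a)\rfloor$. For $0\le m\le m_*$, put $R_m=2^{J-(1+a)m}$, and let $K_m$ be the least power of two that is at least $c_02^{(a+b)m}$. Define the bands
$$\gamma_m(\lambda)=\gamma(\lambda)\bigl[\phi(\lambda/R_m^2)-\phi(\lambda/R_{m+1}^2)\bigr]\quad(m<m_*),\qquad\gamma_{m_*}(\lambda)=\gamma(\lambda)\phi(\lambda/R_{m_*}^2).$$
Band $m$ is evaluated on level $J-m$:
$$\widehat Z_J=\sum_{m=0}^{m_*}q_m(A_{J-m})P_{J-m}W,\qquad q_m=Q_{K_m,\Lambda_{J-m}}\gamma_m.\tag{22}$$

**Proposition 7.** *Under (21), $\|Z-\widehat Z_J\|_\Omega\lesssim2^{-Js}$.*

*Proof.* The bands sum to $\gamma(\lambda)\phi(4^{-J}\lambda)$. By (1), the omitted part of $\gamma(A)$ has Hilbert–Schmidt norm $O(2^{-Js})$.

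Since $1\le R_{m_*}<2^{1+a}$, (19) shows that each $\gamma_m$ is $CR_m^{-2\beta}$ times an $R_m$-bump. On level $\ell=J-m$ we have
$$h_\ell R_m=2^{-am},\qquad\omega=\sqrt{\Lambda_\ell}/R_m=c_02^{am}\ge1,\qquad\omega/K_m\le2^{-bm}.$$
By (14) and (17), the error in band $m$ is at most
$$CR_m^{-s}\bigl(2^{-a\tau m}+2^{-b\nu m}\bigr)=C2^{-Js}\bigl(2^{-(a\tau-(1+a)s)m}+2^{-(b\nu-(1+a)s)m}\bigr).$$
By (21), both geometric series converge. ∎

### 4.3 The fully discrete algorithm

The coefficient vector of the $m$th term of (22) is $q_m(\mathbf M_\ell^{-1}\mathbf A_\ell)\mathbf M_\ell^{-1}\mathbf w_\ell$. Here $\ell=J-m$, and $\mathbf w_\ell$ is $W$ tested against the nodal basis. We now remove the exact integrals and the exact inverses.

Fix an integer $\sigma>2\beta(1+a)+3(a+b)$ and a sufficiently small constant $\eta_0>0$. Put $\eta_m=\eta_02^{-\sigma m}$. We may assume that $J$ is large, since for bounded $J$ the output zero suffices.

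1. **Assembly.** On each simplex $S$ of level $J$, replace the smooth metric coefficients in the mass and stiffness forms by their Lagrange interpolants of degree $\sigma$, and integrate exactly. This gives $\widetilde{\mathbf M}_J$ and $\widetilde{\mathbf A}_J$. On coarser levels set $\widetilde{\mathbf M}_{\ell-1}=\mathbf I_\ell^{\sf T}\widetilde{\mathbf M}_\ell\mathbf I_\ell$, and likewise for $\widetilde{\mathbf A}_{\ell-1}$.
2. **Noise.** For each $S$, draw an independent standard normal vector $\boldsymbol\xi_S$ and multiply it by the Cholesky factor $\widetilde{\mathbf C}_S$ of the computed element mass matrix. Assemble these vectors into $\widetilde{\mathbf w}_J$. Set $\widetilde{\mathbf w}_{\ell-1}=\mathbf I_\ell^{\sf T}\widetilde{\mathbf w}_\ell$.
3. **Bands.** On level $\ell=J-m$, let $\mathbf B_\ell$ be the linear map given by a fixed number of Richardson steps for $\widetilde{\mathbf M}_\ell$, started from zero, such that $\|I-\mathbf B_\ell\widetilde{\mathbf M}_\ell\|_2\le\eta_m$. Compute $q_m(\mathbf B_\ell\widetilde{\mathbf A}_\ell)\mathbf B_\ell\widetilde{\mathbf w}_\ell$ from (15) by the three-term recurrence.
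4. **Summation.** Add the results from coarse to fine, prolonging the running sum once per level. The output is $\widetilde Z_J$.

To couple the algorithm to $W$, let $\mathbf C_S$ be the Cholesky factor of the exact element mass matrix. Take $\boldsymbol\xi_S=\mathbf C_S^{-1}(W(\psi_i\mathbf 1_S))_i$, where the $\psi_i$ are the local basis functions. These vectors are independent and standard normal, and assembling the $\mathbf C_S\boldsymbol\xi_S$ gives $\mathbf w_J$.

**Proposition 8.** $\|\widehat Z_J-\widetilde Z_J\|_\Omega\lesssim2^{-Js}$.

*Proof.* Step 1 changes both forms by a relative error $\delta_J=O(2^{-(\sigma+1)J})$. This holds on $V_J$, and hence on every $V_\ell$. For large $J$ we have $\delta_J\le\eta_m$ for all $m\le J$.

The scaled element mass matrices lie in a compact set of positive definite matrices, near which the Cholesky factorisation is Lipschitz. Thus $\|\widetilde{\mathbf C}_S-\mathbf C_S\|_2\lesssim\delta_Jh_J^{d/2}$. Consequently $\operatorname{Cov}(\widetilde{\mathbf w}_\ell-\mathbf w_\ell)\le C\delta_J^2\mathbf M_\ell$, first for $\ell=J$ and then for all $\ell$ by restriction.

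Fix $m$ and drop the level index $\ell=J-m$. We use the norm $|\mathbf x|^2=\mathbf x^{\sf T}\mathbf M\mathbf x$, which is the $H$-norm of the corresponding function, and the induced operator norm. Put
$$\mathbf X=I-2\Lambda^{-1}\mathbf M^{-1}\mathbf A,\quad\widetilde{\mathbf X}=I-2\Lambda^{-1}\mathbf B\widetilde{\mathbf A},\quad\mathbf z=\mathbf M^{-1}\mathbf w,\quad\widetilde{\mathbf z}=\mathbf B\widetilde{\mathbf w}.$$
By (20), $\|\mathbf B-\mathbf M^{-1}\|_2\lesssim\eta_mh^{-d}$ and $\|\widetilde{\mathbf A}-\mathbf A\|_2\lesssim\eta_mh^{d-2}$. With $\mathbf E=\widetilde{\mathbf X}-\mathbf X$, it follows that
$$\|\mathbf E\|\lesssim\eta_m,\qquad\mathbb E|\mathbf z|^2=n_\ell,\qquad\mathbb E|\widetilde{\mathbf z}-\mathbf z|^2\lesssim\eta_m^2n_\ell .$$

Let $U_j$ be the Chebyshev polynomials of the second kind. Subtracting the two three-term recurrences gives, for $k\ge1$,
$$T_k(\widetilde{\mathbf X})-T_k(\mathbf X)=U_{k-1}(\mathbf X)\mathbf E+2\sum_{j=1}^{k-1}U_{k-1-j}(\mathbf X)\,\mathbf E\,T_j(\widetilde{\mathbf X}).$$
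The matrix $\mathbf X$ is self-adjoint in our norm, with spectrum in $[-1,1]$. So $\|U_j(\mathbf X)\|\le j+1$. Choose $\eta_0$ so small that $2K_m^2\|\mathbf E\|\le1$ for all $m$; this is possible because $\sigma>2(a+b)$. Induction on $k\le K_m$ then gives
$$\|T_k(\widetilde{\mathbf X})\|\le2,\qquad\|T_k(\widetilde{\mathbf X})-T_k(\mathbf X)\|\le2k^2\|\mathbf E\|.$$

The sum (15) for $q_m$ has fewer than $2K_m$ coefficients, each bounded by $\|\gamma_m\|_\infty\lesssim R_m^{-2\beta}$. So the root-mean-square error in band $m$ is at most
$$CR_m^{-2\beta}K_m^3\eta_mn_J^{1/2}\lesssim2^{-Js}\,2^{-(\sigma-2\beta(1+a)-3(a+b))m}.$$
This is summable in $m$ by the choice of $\sigma$. ∎

### 4.4 Proof of Theorem 2

Propositions 7 and 8 give $\|Z-\widetilde Z_J\|_\Omega\lesssim2^{-Js}\simeq n^{-s/d}$ whenever (21) holds.

Steps 1, 2 and 4 cost $O(\sum_\ell n_\ell)=O(n)$. The matrices $\widetilde{\mathbf M}_\ell$ are uniformly well conditioned, so one application of $\mathbf B_{J-m}$ takes $O(m+1)$ sparse matrix–vector products. The coefficients of $q_m$ cost $O(K_m(m+1))$ by FFT. Hence the total work is at most
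$$Cn+C\sum_{m=0}^{m_*}(m+1)K_mn_{J-m}\lesssim2^{Jd}\sum_{m=0}^{m_*}(m+1)2^{-(d-a-b)m}.\tag{23}$$

*Part 1.* Under (6) we take $a+b<d$, and (23) is $O(n)$. Memory is bounded by work.

*Part 2.* If $\nu>s/d$, then (6) holds for some degree $p'\ge p$. Run the algorithm with degree $p'$, and apply nodal interpolation $\mathcal I$ onto the degree-$p$ space $V_J$. This costs $O(n)$. The map $\mathcal I$ fixes $V_J$. It is uniformly $L^2$-bounded on the degree-$p'$ space, by norm equivalence on the reference simplex. The claim follows from
$$Z-\mathcal I\widetilde Z_J=(Z-P_JZ)+\mathcal I(P_JZ-\widetilde Z_J).$$

*Part 3.* Choose $J$ with $2^{-Js}\simeq\varepsilon$. If $\nu>s/d$, apply part 1 with $p$ large. If $\nu\le s/d$, take $a$ small, $b$ slightly larger than $(1+a)s/\nu$, and $p$ so large that (21) holds. Then $a+b>d$, and (23) is $O((J+1)2^{(a+b)J})$. Here $a+b$ can be made arbitrarily close to $s/\nu$. ∎

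## 5. Proof of Theorem 3

*Part 1.* Let $P$ be the orthogonal projection onto the subspace. Since $\sum_i\|Pe_i\|^2=n$,
$$\|Z-Y\|_\Omega^2\ge\sum_i\gamma(\lambda_i)^2(1-\|Pe_i\|^2)\ge n\min_{i\le2n}\gamma(\lambda_i)^2\gtrsim n^{1-4\beta/d}=n^{-2s/d}.$$

On the circle $\mathbb R/2\pi\mathbb Z$, let $r=p+1$. Let $\delta(t)$ be the $L^2(0,1)$ distance from $e^{itx}$ to the polynomials of degree at most $p$. The ratio $\delta(t)/t^r$ is continuous and positive on $(0,1]$. By Taylor's formula it has a positive limit at $0$. Scaling to each element gives $\|(I-P)e^{ikx}\|\gtrsim(hk)^r$ for $1\le k\le1/h$. Since $4\beta=2s+1$,
$$\|Z-Y\|_\Omega^2\gtrsim h^{2r}\sum_{1\le k\le1/h}k^{2r-2s-1}\simeq E_r(h)^2 .$$

*Part 2.* Bernstein's inequality for the trigonometric polynomial $q_h(\Lambda_h\sin^2(\theta/2))$ gives
$$|q_h(\mu)-q_h(0)|\lesssim K_h\sqrt{\mu/\Lambda_h}\qquad(0\le\mu\le\Lambda_h).$$
With $\mathcal R$ as in Lemma 4, it follows that for each fixed $i$,
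$$\|q_h(A_V)Pe_i-q_h(0)e_i\|\lesssim\|e_i-\mathcal Re_i\|+K_h\Lambda_h^{-1/2}\|e_i\|_1 .$$
Suppose $K_h/\sqrt{\Lambda_h}\to0$ along a sequence $h\to0$. Then the right side tends to zero. By assumption, $q_h(A_V)Pe_i\to\gamma(\lambda_i)e_i$. So $q_h(0)\to\gamma(\lambda_i)$ for every $i$. All the $\gamma(\lambda_i)$ are then equal, and hence zero, which contradicts $Z\ne0$. Thus $K_h\gtrsim\sqrt{\Lambda_h}$, and $\sqrt{\Lambda_h}\gtrsim n^{1/d}$ by (7).

*Part 3.* Fix an eigenvalue $\lambda>0$ of $A$. The interval $[\lambda,2\lambda]$ contains an open subinterval of length $\lambda/(N+1)$ with no evaluation point. Write its midpoint as $t\lambda$. By scaling a fixed smooth bump, we obtain $\gamma$ supported in this subinterval with $\|\gamma\|_{\beta,\nu}\le1$ and $\gamma(t\lambda)\gtrsim(N+1)^{-\nu}$.

For this $t$, the output $Y$ has the same law for the densities $\gamma$ and $0$. If both errors are at most $\varepsilon$, then
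$$(N+1)^{-\nu}\lesssim\|\gamma(tA)W\|_\Omega\le\|Y\|_\Omega+\varepsilon\le2\varepsilon .\qquad∎$$
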